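# A short proof that elementarily equivalent spherical Artin groups are isomorphic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassella, Paolini and Paolini proved that two spherical Artin groups, irreducible or not, are elementarily equivalent if and only if they are isomorphic. We give a short proof. The only results on Artin groups that it uses are those of Brieskorn–Saito and Deligne (1972) on the positive monoid and the center. The main observation is that the first-order theory detects how divisible the center is in the abelianization.

## 1. Introduction

Let $\Gamma$ be a Coxeter graph with finite vertex set $S$ and labels $m_{st}$. The Artin group $A(\Gamma)$ is generated by $S$ subject to the relations $sts\cdots=tst\cdots$, with $m_{st}$ letters on each side. Adding the relations $s^2=1$ gives the Coxeter group $W$. We call $\Gamma$ and $A(\Gamma)$ *spherical* if $W$ is finite, and *irreducible* if $\Gamma$ is connected. We write $G\equiv H$ if the groups $G$ and $H$ satisfy the same first-order sentences.

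**Theorem.** *Let $\Gamma$ and $\Lambda$ be spherical Coxeter graphs, not necessarily connected. Then*
$$A(\Gamma)\equiv A(\Lambda)\iff A(\Gamma)\cong A(\Lambda)\iff \Gamma\cong\Lambda .$$

### Previous work

The second equivalence is due to Paris [14]. Kabiraj, Prathamesh and Vyas [12] proved the first within each of the families $\mathsf A_n$, $\mathsf B_n$, $\mathsf D_n$, using roots of central elements. In full generality the first equivalence is Theorem 1.9 of Cassella, Paolini and Paolini [6], and theirs is the only proof I know. (Their paper also has separate results on superstability and affine groups, which are not treated here.) Irreducible spherical Artin groups have recently been distinguished by their finite quotients as well [10, 11].

The proof in [6] passes to the central quotients $A/Z(A)$ and has four stages.

1. Most irreducible types are separated by comparing, pair by pair, Soroko's lists of orders of torsion elements [16].
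2. The pairs $(\mathsf A_2,\mathsf D_4)$ and $(\mathsf B_n,\mathsf I_2(2n))$ are separated by André's theorem that hyperbolicity is an elementary invariant of finitely generated groups [1].
3. The pair $(\mathsf D_6,\mathsf H_3)$ is separated by constructing a retraction, using the Castel–Paris classification of endomorphisms in type $\mathsf D$ [7].
4. Products are handled by the model theory of domains [13]. The central quotients are shown to be domains using their acylindrical hyperbolicity [5] and Bestvina's results on finite normal subgroups [2].

### What is new

The contribution of this note is the proof. It assumes none of the results just listed, nor Paris's theorem.

* **We keep the center.** For irreducible $A$, a generator of $Z(A)$ maps to $e$ times a primitive vector of the abelianization. We show directly that $e$ is an elementary invariant. Together with the *largest* finite order of an element of $A/Z(A)$, it separates all pairs except $(\mathsf B_n,\mathsf I_2(2n))$. One explicit sentence separates those. This replaces stages 1–3.
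* **We recover the irreducible factors as centralizers**, each multiplied by the center. This replaces stage 4.

We need two algebraic lemmas. Their statements are known [14, Propositions 3.4 and 4.2], but the proofs there rest on Bestvina's classification of finite subgroups and on a description of centralizers in Artin groups. We give short direct proofs of both.

## 2. Classical facts

In Sections 2 and 3, $A=A(\Gamma)$ is irreducible and spherical, with $n=|S|\geq2$ generators and center $Z$. Let $A^+$ be the submonoid generated by $S$, and let $\ell\colon A\to\mathbb Z$ be the homomorphism sending each generator to $1$. A *Coxeter element* $\delta\in A$ is a product of all the generators, each taken once, in any order.

**(F1)** [3, Ch. V] The reflection representation $\rho\colon A\to W\subset \mathrm{GL}_n(\mathbb R)$ is irreducible over $\mathbb C$. Each generator has eigenvalues $-1,1,\dots,1$. For every Coxeter element $\delta$, the order of $\rho(\delta)$ is the Coxeter number $h$.

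**(F2)** [4, 9] The Artin relations present $A^+$ as a monoid. In particular, positive words that are equal in $A$ involve the same letters. The left-invariant partial order on $A$ defined by $x\le y\iff x^{-1}y\in A^+$ has least upper bounds $x\vee y$.

**(F3)** [4, §§5, 7] Put $\kappa=h/2$ if $-1\in W$, and $\kappa=h$ otherwise. The center $Z$ is infinite cyclic, with a generator $z$ such that $\delta^\kappa=z$ for every Coxeter element $\delta$.

Since $\ell(\delta)=n$ and $\ell(z)=n\kappa$, the element $\delta$ has order exactly $\kappa$ modulo $Z$, and
$$Z\cap[A,A]=1.\tag{1}$$
A scalar in $W$ is $\pm1$, so (F1) and the definition of $\kappa$ give
$$\rho(\delta^j)\text{ is scalar}\ \Longrightarrow\ \kappa\mid j\ \Longrightarrow\ \delta^j\in Z.\tag{2}$$

We also use the list of finite Coxeter groups [3, Ch. VI, §4] and two textbook facts. An irreducible complex representation of a product of two finite groups is a tensor product of representations of the factors [15, §3.2]. A subgroup of a free product of cyclic groups is again such a free product (Kurosh).

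## 3. Two lemmas

The first proof applies Dehornoy's argument for torsion-freeness [8] to roots of $z$. It ends with the length count used in [12, 14].

**Lemma 1.** *If $H\le A$ is abelian and contains $Z$ with finite index, then $[H:Z]\le\kappa$. Hence $\kappa$ is the largest finite order of an element of $A/Z$.*

*Proof.* Suppose $x\in A$ and $x^k\in A^+$ for some $k\ge1$. Put $g=1\vee x\vee\dots\vee x^{k-1}$. Since $x^k\ge1$,
$$xg=x\vee x^2\vee\dots\vee x^k\ \ge\ g .$$
Thus $p=g^{-1}xg$ lies in $A^+$. If $x^k=1$, then $\ell(p)=0$, so $p=1$ and $x=1$. Hence $A$ is torsion-free.

It follows that $H$ is infinite cyclic. It has a generator $x$ with $x^k=z$, where $k=[H:Z]$. The positive conjugate $p$ of $x$ satisfies $p^k=z=\delta^\kappa$, so by (F2) it involves all $n$ generators. Therefore $kn\le k\,\ell(p)=\kappa n$.

For the last assertion, take $H=\langle y,z\rangle$ with $y$ of finite order modulo $Z$, and note that $y=\delta$ attains the bound. ∎

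**Lemma 2.** *If $A=UV$ for subgroups $U,V$ with $[U,V]=1$, then $U$ or $V$ is central.*

*Proof.* Replacing $U,V$ by $UZ,VZ$, we may assume $U\cap V=Z$. Both subgroups are normal.

We start with the standard observation that a reflection is not a proper tensor product. The finite group $\rho(U)\times\rho(V)$ acts irreducibly on $\mathbb C^n$. So $\mathbb C^n=E\otimes F$, with $U$ acting on $E$ and $V$ on $F$. The eigenvalues of a generator $s\in UV$ are then products $\lambda_i\mu_j$, with $1\le i\le\dim E$ and $1\le j\le\dim F$. One of them, say $\lambda_1\mu_1$, is $-1$, and the rest are $1$. If both dimensions were at least $2$, we would get
$$-1=(\lambda_1\mu_1)(\lambda_2\mu_2)=(\lambda_1\mu_2)(\lambda_2\mu_1)=1 .$$
So, exchanging $U$ and $V$ if necessary, $\rho(V)$ consists of scalars.

Next we show that $U$ contains every Coxeter element $\delta$. Write $\delta=uv$ with $u\in U$ and $v\in V$. Then $v$ commutes with $\delta$, and $v^\kappa=u^{-\kappa}z\in U\cap V=Z$. So Lemma 1 applies to $\langle\delta,v\rangle$. As $[\langle\delta\rangle:Z]$ already equals $\kappa$, we get $v\in\langle\delta\rangle$. Since $\rho(v)$ is scalar, (2) gives $v\in Z$, and so $\delta\in U$.

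For distinct generators $s,t$, let $w$ be a product of the remaining ones, each taken once. Then $sts^{-1}t^{-1}=(stw)(tsw)^{-1}\in U$. As $U$ is normal, $[A,A]\subset U$. By (1),
$$[V,V]\subset U\cap V\cap[A,A]=1 .$$
Thus $V$ commutes with both $U$ and $V$, so it is central. ∎

## 4. One irreducible factor

**Proposition 3.** *Let $\Gamma,\Lambda$ be connected spherical Coxeter graphs, each with at least two vertices, and let $p,q\ge0$. If $A(\Gamma)\times\mathbb Z^p\equiv A(\Lambda)\times\mathbb Z^q$, then $\Gamma\cong\Lambda$.*

*Proof.* Put $A=A(\Gamma)$ and $G=A\times\mathbb Z^p$. We recover $\Gamma$ from the first-order theory of $G$. The center $Z(G)=\langle z\rangle\times\mathbb Z^p$ is defined by the formula $\forall y\,(xy=yx)$.

**Step 1: the theory determines $\kappa$.** For each $k$, the statement "$G/Z(G)$ has an element of order $k$" is a first-order sentence. By Lemma 1, $\kappa$ is the largest $k$ for which it holds.

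**Step 2: a second invariant.** Call two generators equivalent if they are joined in $\Gamma$ by a path of edges with odd $m_{st}$. By the presentation, the abelianization $A^{\rm ab}$ is free abelian on the equivalence classes. Let $d$ be the greatest common divisor of the sizes of these classes. The image of $\delta$ in $A^{\rm ab}$ is $d$ times a primitive vector. So the image of $z$ is $e$ times a primitive vector, where
$$e=d\kappa .$$

For $m,N\ge1$, let $\sigma_{m,N}$ be the following first-order sentence.

> There is a central element $c$ of the form $x^m[a_1,b_1]\cdots[a_N,b_N]$ such that none of $c,c^2,\dots,c^{m-1}$ is the $m$-th power of a central element.

We claim that
$$G\models\sigma_{m,N}\text{ for some }N\iff m\mid e.\tag{3}$$
Indeed, a central element $c=(z^i,v)$ has the required form for some $N$ exactly when its image in $G^{\rm ab}=A^{\rm ab}\times\mathbb Z^p$ is divisible by $m$. This means that $m\mid ie$ and $v\in m\mathbb Z^p$. For such $c$, the power $c^j$ is the $m$-th power of a central element exactly when $m\mid ij$. The second condition on $c$ therefore says that $\gcd(i,m)=1$. An integer $i$ prime to $m$ with $m\mid ie$ exists exactly when $m\mid e$. This proves (3).

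The left side of (3) depends only on the theory of $G$. So the theory determines $e$, and hence $d=e/\kappa$.

**Step 3: reading off the type.** The table lists all connected spherical graphs with at least two vertices, where $\mathsf A_2=\mathsf I_2(3)$ and $\mathsf B_2=\mathsf I_2(4)$. The number $d$ equals the rank, except in types $\mathsf I_2(2k)$, $\mathsf B_k$ and $\mathsf F_4$. In those types the class sizes are $(1,1)$, $(1,k-1)$ and $(2,2)$. The values of $\kappa$ come from the Coxeter numbers; compare [14, Table 1].

| $d$ | types, each followed by its $\kappa$ |
|---|---|
| $1$ | $\mathsf I_2(2k)$ with $k\ge2$: $k$; $\quad\mathsf B_k$ with $k\ge3$: $k$ |
| $2$ | $\mathsf I_2(k)$ with $k\geq 3$ odd: $k$; $\quad\mathsf F_4$: $6$ |
| $3$ | $\mathsf A_3$: $4$; $\quad\mathsf H_3$: $5$ |
| $4$ | $\mathsf A_4$: $5$; $\quad\mathsf D_4$: $3$; $\quad\mathsf H_4$: $15$ |
| $6$ | $\mathsf A_6$: $7$; $\quad\mathsf D_6$: $5$; $\quad\mathsf E_6$: $12$ |
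| $7$ | $\mathsf A_7$: $8$; $\quad\mathsf D_7$: $12$; $\quad\mathsf E_7$: $9$ |
| $8$ | $\mathsf A_8$: $9$; $\quad\mathsf D_8$: $7$; $\quad\mathsf E_8$: $15$ |
| $5$ or $\ge9$ | $\mathsf A_d$: $d+1$; $\quad\mathsf D_d$: $d-1$ if $d$ is even, $2d-2$ if $d$ is odd |

The only distinct types with the same pair $(d,\kappa)$ are $\mathsf B_k$ and $\mathsf I_2(2k)$, for $k\ge3$. We separate them by the following sentence, which holds in $G$ if and only if it holds in $A$.

> Some non-central element has a non-abelian centralizer.

In type $\mathsf B_k$, take generators $s,t$ with $m_{st}=4$. They do not commute, even in $W$, but both commute with $(st)^2=(ts)^2$. This element is not central, since its length $4$ is not a multiple of $\ell(z)=k^2$. So the sentence holds.

In type $\mathsf I_2(2k)$, putting $\delta=st$ gives $A=\langle s,\delta\mid s\delta^k=\delta^ks\rangle$. Hence $A/Z(A)\cong\mathbb Z*(\mathbb Z/k\mathbb Z)$. In this group, the centralizer of a nontrivial element is a free product of cyclic groups with nontrivial center, so it is cyclic. The centralizer of a non-central element of $A$ is therefore cyclic modulo $Z(A)$, and so abelian. The sentence fails. ∎

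**Example.** The pair $(\mathsf D_6,\mathsf H_3)$, which takes the longest argument in [6], is separated by $\sigma_{2,30}$. In type $\mathsf D_6$, the element $z$ is a product of $30$ conjugates of a generator $s$, so it equals $(s^{15})^2$ times $30$ commutators. In type $\mathsf H_3$ we have $\ell(z)=15$, so no odd power of $z$ is a square times a product of commutators. The same numbers $30$ and $15$ appear at the end of the argument in [6], after the retraction has been constructed.

## 5. Products, and proof of the theorem

An arbitrary spherical Artin group has the form
$$G=K_1\times\dots\times K_r\times\mathbb Z^q .$$
Here $q$ is the number of isolated vertices of the graph, and the non-abelian groups $K_i$ are the Artin groups of the other components. For $I\subset\{1,\dots,r\}$, put
$$G_I=Z(G)\prod_{i\in I}K_i .$$
Writing $C(\cdot)$ for centralizers in $G$, we have $C(G_I)=G_{I^c}$ and $G_I\cap G_{I^c}=Z(G)$.

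Call a subgroup $U$ a *central factor* if $Z(G)\subset U$ and $G=U\,C(U)$. Call a minimal non-abelian central factor a *block*.

**Lemma 4.** *The central factors of $G$ are exactly the subgroups $G_I$. Hence the blocks are the $r$ subgroups $G_{\{i\}}\cong K_i\times\mathbb Z^{q+r-1}$.*

*Proof.* Each $G_I$ is a central factor. Conversely, let $U$ be a central factor and put $V=C(U)$. As in [14, §5], consider the projections $U_i,V_i$ of $U,V$ to $K_i$. They commute, and $K_i=U_iV_i$. Let $I$ be the set of $i$ for which $U_i$ is not central in $K_i$. Then $U\subset G_I$, and Lemma 2 gives $V\subset G_{I^c}$.

Write any $g\in G_I$ as $uv$ with $u\in U$ and $v\in V$. Then $v\in G_I\cap G_{I^c}=Z(G)\subset U$, so $g\in U$. Thus $U=G_I$. ∎

*Proof of the Theorem.* Isomorphic graphs give isomorphic groups, and isomorphic groups are elementarily equivalent. So suppose that $G=A(\Gamma)$ and $H=A(\Lambda)$ are elementarily equivalent. We must show that $\Gamma\cong\Lambda$.

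Choose $M$ larger than the number of vertices of either graph. Each $G_I$ is the centralizer of an $M$-tuple, namely the generators of the $K_j$ with $j\notin I$, padded with $1$'s. By Lemma 4, every central factor of $G$ is therefore the centralizer of an $M$-tuple. The same holds in $H$.

Membership in $C(\bar x)$ is first-order in the $M$-tuple $\bar x$. So there is a formula $\varphi(\bar x)$ saying that $C(\bar x)$ is a non-abelian central factor. In both groups, the blocks are exactly the subgroups $C(\bar x)$ for which
$$\varphi(\bar x)\ \wedge\ \neg\exists\bar y\,\bigl(\varphi(\bar y)\wedge C(\bar y)\subsetneq C(\bar x)\bigr).$$
For any sentence $\tau$, restricting its quantifiers to $C(\bar x)$ expresses that $C(\bar x)\models\tau$. Thus, for each $j$, a single first-order sentence says in both groups that at least $j$ distinct blocks satisfy $\tau$. Hence $G$ and $H$ have the same number of blocks satisfying $\tau$.

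Let $X$ be a block of $G$ or $H$. There are only finitely many blocks, so some sentence $\tau$ holds in $X$ and fails in every block of $G$ or $H$ that is not elementarily equivalent to $X$. It follows that $G$ and $H$ have equally many blocks elementarily equivalent to $X$.

We can therefore match the blocks of $G$ bijectively with elementarily equivalent blocks of $H$. By Lemma 4 and Proposition 3, the graphs $\Gamma$ and $\Lambda$ have the same components with at least two vertices, counted with multiplicity.

Finally, $Z(G)\cong\mathbb Z^{q+r}$, so the squares of central elements form a subgroup of index $2^{q+r}$ in $Z(G)$. This is a first-order statement, so it also holds in $H$. Since $r$ is the same for both graphs, so is the number $q$ of isolated vertices. Hence $\Gamma\cong\Lambda$. ∎
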